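\documentclass[12pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{From on-shell target space symmetry\\ to gravity on level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lagrangian equations of any order with a definite kinetic matrix, whose solutions are preserved by target space diffeomorphisms of a set of scalars, are shown to separate into a strictly invariant part and a part describing independent level sets of these scalars. Matter and background fields are allowed, and no transformation law is prescribed. For Poincar\'e-invariant second-order equations without matter in three or more dimensions only the second part survives, and it is of Lovelock type.
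\end{abstract}

\section{A field theory with an on-shell target space symmetry}

Let $z^A$, $A=1,\dots,n$, be real scalar fields in $N$-dimensional Minkowski space with coordinates $y^a$ and signature $(-,+,\dots,+)$. Their level sets have dimension $d=N-n\geq1$. Let $\phi^s$ be finitely many further real fields (possibly none), which we call matter. A target space diffeomorphism, or \emph{relabelling}, is a transformation
\begin{align}
z\to f(z),\qquad \phi\to\phi,
\end{align}
where $f$ is an orientation-preserving diffeomorphism of $\mathbb R^n$. We write
\begin{align}
w^{AB}=\partial_az^A\partial^az^B,\qquad w=\det(w^{AB}),
\end{align}
and denote the inverse matrix by $w_{AB}$.

Sheykin \cite{sheykin} considered linear combinations of seven lowest-order scalars multiplied by a function of $w$. He found that within this family covariant second-order equations select a sum of Einstein--Hilbert actions of the level sets, and he left open the inclusion of matter and the case $N=3$, $n=1$. The resulting action is that of Paston's splitting theory \cite{paston}, where the independence of the level sets and the confinement of matter to them are postulated.

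Equations with this symmetry go back to Fairlie, Govaerts and Morozov \cite{fgm}. Fairlie and Govaerts \cite{fg} showed that Lagrangians which are target space densities of weight $0$ or $1$ give covariant equations, and identified weight $1$ with theories on level sets. Grigore studied the converse for a single field: for first-order Lagrangians whose equation is multiplied by a power of $f'$ in \cite{gr1}, and for second-order equations in \cite{gr2}. In \cite{gr1} he named three open problems, namely several fields, a general multiplier, and higher order. Here we treat all three at once, under a condition on the kinetic matrix.

Let $E$ be the column of Euler--Lagrange expressions of a local Lagrangian for $\varphi=(z,\phi)$. We suppose that $E$ is a smooth function of the $k$-jet of $\varphi$, that is, of $y$, $\varphi$ and the derivatives of $\varphi$ up to some order $k\geq2$. Explicit dependence on $y$ is allowed until Section~\ref{s3}. We work on a nonempty connected open set $\U$ of $k$-jets on which $dy^0,dz^1,\dots,dz^n$ are linearly independent, and which is preserved by relabellings and by arbitrary shifts of $\partial_0^k\varphi$. Let $Z\subset\U$ be the set where $E=0$. Our assumptions are:
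\begin{itemize}
\item[(K)] the kinetic matrix $K=\partial E/\partial(\partial_0^k\varphi)$ is definite on $\U$;
\item[(S)] relabellings map $Z$ to itself.
\end{itemize}
For $k=2$, condition (K) is the usual absence of ghosts, up to an overall sign. For analytic $E$, condition (S) just says that relabelled local solutions are solutions, because by (K) and the Cauchy--Kovalevskaya theorem every point of $Z$ is the jet of a solution.

The main result is Theorem~\ref{t1}, which gives the general form of such equations. Theorem~\ref{t2} derives from it the confinement of fields to the level sets. Theorem~\ref{t3} recovers and extends the result of \cite{sheykin} without any ansatz for the action.

\section{Multipliers and the form of equations}\label{s2}

We use the change of variables of \cite{fg,paston}. Near any point of $\U$ the coordinates can be divided as $y=(x^\mu,X^i)$, with $x^0=y^0$ and $\det(\partial z^A/\partial X^i)\neq0$. We take $(x,z)$ as independent variables and $u=(X,\phi)$ as fields. Each such chart is preserved by relabellings and by shifts of $\partial_0^k\varphi$.

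The variations are related by $\delta\varphi=R\,\delta u$, where $R$ is invertible and contains only first derivatives. The Euler--Lagrange expressions and the kinetic matrix therefore become $|\det(\partial X/\partial z)|R^TE$ and $|\det(\partial X/\partial z)|R^TKR$. Thus the order, (K) and (S) are unaffected. We keep the letters $E$ and $K$.

Derivatives of $u$ are denoted by $u_J$, where $J$ is a multi-index, and total derivatives by $D_J$. We call $J$ \emph{transverse} if it contains at least one differentiation with respect to $z$. An expression is \emph{splitting} if its derivatives with respect to all transverse $u_J$ vanish.

An expression $\Theta$ is locally an Euler--Lagrange expression if and only if its linearization
\begin{align}
\ell_\Theta=\sum_JA^JD_J,\qquad A^J=\partial\Theta/\partial u_J,
\end{align}
is formally self-adjoint (the Helmholtz condition, see \cite[Ch.~5]{olver}). We then call $\Theta$ \emph{variational}. Applying this criterion with $z$ as a parameter, one sees that a splitting variational expression comes locally from an action
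\begin{align}
S=\int d^nz\int d^dx\;L(z;x,u,\partial_\mu u,\partial_{\mu\nu}u,\dots),
\end{align}
in which different level sets do not interact.

We shall need the two leading orders of the equation $\ell_\Theta=\ell_\Theta^*$. Suppose that $A^J=0$ for $|J|>j$. Then
\begin{align}
A^J&=(-1)^j(A^J)^T, && |J|=j,\label{H1}\\
A^J+(A^J)^T&=\sum_b(J_b+1)D_bA^{J+b}, && |J|=j-1,\quad j\text{ even}.\label{H2}
\end{align}
Adding indices to a transverse multi-index leaves it transverse. Hence \eqref{H1} and \eqref{H2} also hold if both the supposition and the conclusions are restricted to transverse $J$.

In the new variables a relabelling acts on the independent variables only. The infinitesimal relabelling $\xi=\xi^A(z)\partial_A$ of the action changes its Euler--Lagrange expression by
\begin{align}\label{Lie}
\Lie_\xi\Theta=\hat\xi\,\Theta+(\partial_A\xi^A)\Theta,\qquad
\hat\xi=\xi^A\frac{\partial}{\partial z^A}+\sum_J\big(\xi^Au_{J+A}-D_J(\xi^Au_A)\big)\cdot\frac{\partial}{\partial u_J}.
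\end{align}
The operator $\Lie_\xi$ preserves variationality, does not raise the order, and obeys $[\Lie_\xi,\Lie_{\xi'}]=\Lie_{[\xi,\xi']}$. We call $\Theta$ \emph{strictly invariant} if $\Lie_\xi\Theta=0$ for all $\xi$. Only transverse $J$ contribute to the sum in \eqref{Lie}, so
\begin{align}\label{Lsplit}
\Lie_\xi\Theta=\partial_A(\xi^A\Theta)\qquad\text{for splitting }\Theta.
\end{align}
In particular, an expression that is both splitting and strictly invariant is zero.

\medskip\noindent\textbf{A prescribed weight.}
Suppose first that $E$ transforms as a density, $\Lie_\xi E=\omega(\partial_A\xi^A)E$, with a constant $\omega\neq0$. Every function $h(z)$ is a divergence, so $hE$ is variational for all $h$. Then $h\ell_E=(h\ell_E)^*=\ell_Eh$, which means that $E$ is splitting. Comparison with \eqref{Lsplit} gives $\partial_AE=0$ and $(\omega-1)E=0$. We have not used (K), and we obtain a converse to the statement of \cite{fg}.

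\begin{proposition}\label{p1}
If a nonzero variational expression of any order transforms as a density of weight $\omega$, then either $\omega=0$, or $\omega=1$ and the expression is splitting and independent of $z$.
\end{proposition}

From now on we assume (K) and (S) and prescribe no transformation law. We may take $K>0$. By \eqref{H1}, $k$ is even and $K$ is symmetric.

Put $u_*=\partial_0^ku$. Take \eqref{H2} with $j=k$ and $J$ consisting of $k-1$ time indices. The coefficient of $\partial_0u_*$ in it must vanish, so every variational expression of order at most $k$ is affine in $u_*$. Therefore $E=KU$, where $U=u_*-F$ and neither $K$ nor $F$ depends on $u_*$. Likewise, every variational $E'$ of order at most $k$ that vanishes on $Z$ has the form
\begin{align}\label{mult}
E'=K'U,\qquad K'=K'^T,\qquad \partial K'/\partial u_*=0.
\end{align}
By (S) this applies to $\Lie_\xi E=K_\xi U$. Only a finite jet of $\xi$ enters at any given point, so $\xi$ need not be complete.

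\medskip\noindent\textbf{Step 1: transverse derivatives on shell.}
We show that the linearization of $\Lie_\xi E$ has no transverse derivatives on $Z$.

Extend a point of $Z$ to a formal power series solution of $U=0$, and evaluate all operators on it. Put $H=\ell_U$. Then $\ell_E=KH$ and $\ell_{E'}=K'H$, and both are self-adjoint. With the notation $Y^\dagger=K^{-1}Y^*K$ and $M'=K^{-1}K'$ this gives
\begin{align}\label{comm}
H^\dagger=H,\qquad M'H=K^{-1}H^*K'=HM'.
\end{align}
Relations of this kind between two Lagrangians of one system are familiar from the inverse problem of the calculus of variations \cite{hh,henneaux}. We will use the fact that here the multipliers depend on arbitrary functions.

Positivity of $K$ implies that
\begin{align}\label{pos}
Y^\dagger Y=0\quad\Longrightarrow\quad Y=0
\end{align}
for any matrix differential operator $Y$. Indeed, if $Y\neq0$, let $\sigma\neq0$ be the lowest Taylor term of its principal symbol. Then $\sigma^TK\sigma\neq0$, with $K$ taken at the base point, so the principal symbol of $Y^\dagger Y$ is nonzero.

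Fix $\xi$, and let $\zeta$ be one of the coordinates $z^A$. Write $M_\xi=K^{-1}K_\xi$. By \eqref{Lie},
\[
M_{e^{t\zeta}\xi}=e^{t\zeta}m(t),
\]
where $m(t)$ is a polynomial in $t$ and $m(0)=M_\xi$. Introduce the operator polynomial
\[
H_s=e^{-s\zeta}He^{s\zeta}=\sum_jH^{(j)}s^j.
\]
Relation \eqref{comm} reads $H_tm(t)=m(t)H$. Conjugating it by $e^{s\zeta}$, we get
\begin{align}\label{twist}
H_{t+s}\,m(t)=m(t)\,H_s.
\end{align}

Suppose that $m(t)H_s$ has degree $r\geq1$ in $s$. By \eqref{twist}, $H_sm(t)=m(t)H_{s-t}$ has the same degree in $s$. Put $G=H^{(r)}$. The coefficients of $s^r$ and $s^{r-1}$ in \eqref{twist} give
\begin{align}
Gm(t)=m(t)G=:W(t)\not\equiv0,\qquad rt\,W(t)=m(t)H^{(r-1)}-H^{(r-1)}m(t).
\end{align}
Multiply the second relation by $G$ on both sides. Since $GWG=G^2W$, we find
\begin{align}
rt\,G^2W(t)=W(t)H^{(r-1)}G-GH^{(r-1)}W(t).
\end{align}
Let $W_p=Gm_p\neq0$ be the leading coefficient of $W(t)$. The right-hand side has degree at most $p$ in $t$, so $G^3m_p=G^2W_p=0$.

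On the other hand, $H_s^\dagger=H_{-s}$, so $G^\dagger=\pm G$. By \eqref{pos}, $G^2Y=0$ implies $GY=0$ for any $Y$. Applying this twice, we obtain $Gm_p=0$, a contradiction.

Thus $m(t)H_s$ does not depend on $s$. At $t=0$ this means that $M_\xi H$ contains no derivatives with respect to $\zeta$. Since $\zeta$ was any of the $z^A$, the derivatives of $\Lie_\xi E$ with respect to all transverse $u_J$ vanish on $Z$.

\medskip\noindent\textbf{Step 2: transverse derivatives off shell.}
Let $E'$ be as in \eqref{mult}, and suppose that $A^J=\partial E'/\partial u_J$ vanishes on $Z$ for all transverse $J$. We show that $E'$ is splitting. The argument is local on $Z$.

For transverse $J$ we have $A^J=(\partial K'/\partial u_J)U+K'\,\partial U/\partial u_J$. The last term does not depend on $u_*$ and vanishes on $Z$, so it is zero. In components,
\begin{align}
A^J_{\alpha\beta}=T^J_{\alpha\beta\gamma}U^\gamma,\qquad
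T^J_{\alpha\beta\gamma}=\frac{\partial K'_{\alpha\gamma}}{\partial u^\beta_J}.
\end{align}
The tensor $T^J$ is symmetric in $\alpha,\gamma$ and independent of $u_*$. Suppose that some $T^J$ is not identically zero, and let $j\geq1$ be the largest length of such a transverse $J$.

If $j$ is odd, then by \eqref{H1} each $T^J$ with $|J|=j$ is antisymmetric in $\alpha,\beta$. Being also symmetric in $\alpha,\gamma$, it vanishes.

If $j$ is even, restrict \eqref{H2} to $U=0$. For each transverse $J$ of length $j-1$ we get
\[
\sum_b(J_b+1)\,T^{J+b}_{\alpha\beta\gamma}\,D_bU^\gamma=0.
\]
At a given point of $Z$ the quantities $D_bU$ can be assigned arbitrary values, by choosing first $\partial_bu_*$ for $b\neq0$ and then $\partial_0u_*$. So $T^{J+b}=0$ on $Z$, and hence identically. Every transverse multi-index of length $j\geq2$ has the form $J+b$ with $J$ transverse.

Both cases contradict the choice of $j$. Together with Step~1, this shows that $\Lie_\xi E$ is splitting on $\U$ for every $\xi$.

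\medskip\noindent\textbf{Step 3: separation of the equations.}
Let $\Delta=z^A\partial_A$, and define
\begin{align}\label{E1}
E^{(1)}=\frac1n\big(\Lie_\Delta E-z^A\Lie_{\partial_A}E\big),\qquad E^{(0)}=E-E^{(1)}.
\end{align}
This definition does not depend on the chart or on the origin of the target space. The expression $E^{(1)}$ is splitting and vanishes on $Z$. It is also variational, because functions of $z$ commute with the linearization of a splitting expression.

We show that the splitting expression $c(\xi)=\Lie_\xi E^{(0)}$ is zero. It suffices to do this at $z=0$, for $\xi$ a homogeneous polynomial of some degree $j$. From \eqref{Lsplit} and \eqref{E1} we have $c(\Delta)=z^Ac(\partial_A)$. The identity
\[
\Lie_\Delta c(\xi)-\Lie_\xi c(\Delta)=c([\Delta,\xi])=(j-1)c(\xi)
\]
therefore becomes, at $z=0$,
\begin{align}
n\,c(\xi)-\xi^A(0)\,c(\partial_A)=(j-1)\,c(\xi).
\end{align}
For $j=0$ this gives $nc(\xi)=0$, and for $j\geq1$ it gives $(n+1-j)c(\xi)=0$.

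Only $j=n+1\geq2$ remains. Cut $\xi$ off away from the origin, so that it generates relabellings. The flow of $\hat\xi$ then preserves the part of $\U$ where $z=0$. On this part $\hat\xi E=c(\xi)$ and $\hat\xi c(\xi)=0$, so in time $s$ the flow changes $E$ to $E+sc(\xi)$. It commutes with shifts of $u_*$, so it changes $K$ to $K+sK_\xi$. By (K) this matrix is positive for all real $s$. Hence $K_\xi=0$ and $c(\xi)=K_\xi U=0$ at $z=0$.

We have found that
\begin{align}\label{law}
\Lie_\xi E=\partial_A\big(\xi^AE^{(1)}\big).
\end{align}
In particular, $\partial_AE^{(1)}$ vanishes on $Z$.

Conversely, if \eqref{law} holds and both $E^{(1)}$ and $\partial_AE^{(1)}$ vanish on $Z$, then every $\hat\xi$ is tangent to the closed submanifold $Z$. This gives (S), since any relabelling is joined to the identity by a smooth path. Finally, two decompositions into a strictly invariant and a splitting part differ by an expression with both properties, which is zero. We arrive at the following result.

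\begin{theorem}\label{t1}
Let $E$ be a variational expression of any order $k\geq2$ satisfying {\rm(K)}. Then {\rm(S)} holds if and only if
\[
E=E^{(0)}+E^{(1)}\quad\text{on }\U,
\]
where both terms are variational, $E^{(0)}$ is strictly invariant, $E^{(1)}$ is splitting, and $E^{(1)}$ and $\partial E^{(1)}/\partial z^A$ vanish on $Z$. The decomposition is unique and is given by \eqref{E1}.
\end{theorem}

Thus the equations $E=0$ are equivalent to the pair $E^{(0)}=0$, $E^{(1)}=0$. Let us see what this means for perturbations of a solution.

Write $E^{(1)}=KMU$. The matrix $M$ is diagonalizable, because $KM$ is symmetric and $K>0$. By \eqref{comm} it commutes with $H$, and $MH=K^{-1}\ell_{E^{(1)}}$ contains no transverse derivatives.

On the open dense subset of $Z$ where the rank of $M$ is locally constant, let $P$ be the projector onto the image of $M$ along its kernel. Locally $1-P=\frac1{2\pi i}\oint(\lambda-M)^{-1}d\lambda$ over a fixed small circle around zero, so $P$ commutes with $H$. Moreover,
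\begin{align}\label{blocks}
HP=(M+1-P)^{-1}MH,\qquad \ell_E(1-P)=\ell_{E^{(0)}}(1-P).
\end{align}
The linearized equations therefore consist of two independent blocks, and the first has no transverse derivatives.

Call the theory \emph{indecomposable} if no smooth projector other than $0$ and $1$, defined on an open subset of $Z$, commutes with $H$. In such a theory $P$ is locally $0$ or $1$. Where $P=0$, we have $M=0$. Where $P=1$, the operator $H$ has no transverse derivatives, so $E$ is splitting by Step~2. Then $E^{(0)}$ is both splitting and strictly invariant, so $E^{(0)}=0$ and $M=1$. Since $M$ is continuous and $Z$ is connected, $M\equiv0$ or $M\equiv1$.

\begin{theorem}\label{t2}
Assume {\rm(K)} and {\rm(S)}. On an open dense subset of $Z$ the linearized equations separate into two independent blocks. One of them contains only derivatives along the level sets, and the other is governed by $E^{(0)}$ alone.

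If the theory is indecomposable, which is automatic for a single field, then on $\U$ it is either strictly invariant or splitting. In the latter case all fields, including matter, propagate along the level sets.
\end{theorem}

Both alternatives occur. Take $n=1$ and $X_z>0$, and denote $\partial_0$ by a dot. In the variables $(x,z)$ the Lagrangian $\dot X^2$ is splitting, and $X_z\dot X^2$ is strictly invariant. Adding a free bulk scalar to a splitting theory gives an example in which both parts are present.

Definiteness in (K) cannot be weakened to invertibility. With one matter field, the Lagrangian $\dot X\dot\phi+\dot X\dot X_z/X_z$ gives
\begin{align}
E_\phi=-\ddot X,\qquad E_X=-\ddot\phi+\frac{\dot X_z^2-\ddot XX_{zz}}{X_z^2}.
\end{align}
Here $\det K=-1$. The equations are equivalent to $\ddot X=0$, $\ddot\phi=(\dot X_z/X_z)^2$, so (S) holds. However, $\Lie_\Delta E=E$ is not splitting, so no decomposition exists.

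\section{Poincar\'e invariance and the form of action}\label{s3}

Now let $k=2$ and $N\geq3$, and drop the matter fields for the moment. We return to the variables $z^A(y)$. Let $\D$ be the set of all $2$-jets with positive definite $w^{AB}$, so that the level sets are timelike. If $n=N-1$, this set has two components, and we keep one of them. We suppose that $E_A$ is defined on $\D$ and is invariant under the proper orthochronous Poincar\'e group.

We first recall the known examples. A level set with tangent vectors $e^a_\mu$ and induced metric $g_{\mu\nu}$ has the second fundamental form
\[
b^a_{\mu\nu}=-w_{AB}\,\partial^az^A\,e^b_\mu e^c_\nu\,\partial_{bc}z^B.
\]
For odd $j$ with $1\leq j\leq d$ put
\begin{align}
\cR_{j-1}&=\delta^{\mu_2\dots\mu_j}_{\nu_2\dots\nu_j}\,
(b^{\nu_2}_{\mu_2}\cdot b^{\nu_3}_{\mu_3})\cdots(b^{\nu_{j-1}}_{\mu_{j-1}}\cdot b^{\nu_j}_{\mu_j}),\\
\cH^a_j&=\delta^{\mu_1\dots\mu_j}_{\nu_1\dots\nu_j}\,b^{a\nu_1}_{\ \mu_1}\,
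(b^{\nu_2}_{\mu_2}\cdot b^{\nu_3}_{\mu_3})\cdots(b^{\nu_{j-1}}_{\mu_{j-1}}\cdot b^{\nu_j}_{\mu_j}),
\end{align}
where the dot contracts the ambient indices. By the Gauss equation, $\cR_{j-1}$ is a Lovelock scalar; in particular $\cR_0=1$ and $\cR_2=R$.

For $n=1$ we allow all $0\leq j\leq d$. We then set $\cR_j=j!\,\sigma_j$ and $\cH_j^a=\cR_j\,\partial^az/\sqrt w$, where $\sigma_j$ is the $j$-th elementary symmetric function of the shape operator with respect to the normal $\partial^az/\sqrt w$. Sums over $j$ below run over the allowed values.

Under a normal displacement $\delta y$ of the surface one has, for $j\geq1$,
\begin{align}\label{var}
\delta\int d^dx\sqrt{-g}\,\cR_{j-1}=-\int d^dx\sqrt{-g}\;\cH_j\cdot\delta y.
\end{align}
For odd $j$ this is Lovelock's variational formula \cite{lovelock} with $\delta g_{\mu\nu}=-2b_{\mu\nu}\cdot\delta y$. For hypersurfaces it is Reilly's formula \cite{reilly}, whose derivation does not depend on the signature of $g_{\mu\nu}$.

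Put $\cH_{jA}=w_{AB}\partial_az^B\cH_j^a$. We have $d^Ny\sqrt w=d^nz\,d^dx\sqrt{-g}$ and $\delta y^a=-\delta z^Aw_{AB}\partial^az^B$. Hence $\sqrt w\,\cH_{jA}$ is the Euler--Lagrange expression of $\sqrt w\,\cR_{j-1}$, or of $z$ when $j=0$, and it is splitting.

These terms are well known as brane actions with second-order equations \cite{drt,htw}; see \cite{rojas} for a recent discussion of hypersurfaces. We have to show that the field theory admits nothing else, including strictly invariant and parity-odd terms. For this we use only the following consequence of \eqref{law}:
\begin{align}\label{star}
\Lie_\xi E=0\quad\text{at all jets where }\xi(z)=0\text{ and }\partial_A\xi^A(z)=0.
\end{align}
Suppose that \eqref{star} holds on $\D$. For linear $\xi$ it says that $E_A$ is a covector under $SL(n)$ acting about the value of $z$. For quadratic $\xi$ it says that $E_A$ is unchanged when $v^A\nu_a\nu_b$ is added to $z^A_{ab}$, where $\nu$ is any covector normal to the level set.

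\medskip\noindent\textbf{Dependence on second derivatives.}
Put $E^{ab}_{AB}=\partial E_A/\partial z^B_{ab}$, symmetric in $a,b$. The Helmholtz conditions include
\begin{align}\label{H3}
E^{ab}_{AB}=E^{ab}_{BA},\qquad
\frac{\partial E_A}{\partial z^B_a}+\frac{\partial E_B}{\partial z^A_a}=2D_bE^{ab}_{AB}.
\end{align}
Third derivatives must cancel on the right, so for all covectors $\kappa$
\begin{align}\label{MA}
\frac{\partial E^{ab}_{AB}}{\partial z^C_{cd}}\,\kappa_b\kappa_c\kappa_d=0.
\end{align}
Let $\partial_{v,\kappa}$ be the derivative along $\delta z^A_{ab}=v^A\kappa_a\kappa_b$. By \eqref{MA}, $E$ is affine along each of these directions. They span the space of second derivatives, so $E$ is a polynomial in $z^A_{ab}$, as is known from \cite{ad,gr3}.

Fix $z$ and the first derivatives. Using $SL(n)$, make $w^{AB}$ proportional to $\delta^{AB}$. By \eqref{H3}, the coefficients of the part of $E$ of degree $j$ are totally symmetric in their $j+1$ target indices. This part is therefore determined by
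\begin{align}
P_j(v;\kappa_1,\dots,\kappa_j)=\partial_{v,\kappa_1}\cdots\partial_{v,\kappa_j}(v^AE_A)\big|_{z_{ab}=0}.
\end{align}
Write $\kappa=\kappa^\parallel+\kappa^\perp$ for the tangent and normal parts of a covector. The polynomial $P_j$ has three properties.
\begin{itemize}
\item[(a)] It is quadratic in each $\kappa_l$, and by \eqref{MA} it is unchanged when a multiple of one $\kappa_l$ is added to another. So a linear substitution $g\in GL(j)$ of the $\kappa_l$ multiplies it by $(\det g)^2$.
\item[(b)] It vanishes if some $\kappa_l$ is normal. So it is affine in each $\kappa_l^\perp$.
\item[(c)] It is invariant under proper orthochronous Lorentz transformations of the $\kappa^\parallel_l$, and under simultaneous $SO(n)$ rotations of $v$ and the $\kappa_l^\perp$. Since it is a polynomial, we may complexify and replace the first group by $SO(d,\mathbb C)$.
\end{itemize}

If $j>d$, some linear combination of the $\kappa_l$ is normal, so $P_j=0$. If $j\leq d$, a generic set of covectors can be brought by (a) and (c) to the form $\kappa_l=e_l+\nu_l$, where $e_1,\dots,e_d$ is a fixed complex orthonormal tangent basis and the $\nu_l$ are normal. Reversing two of the $e_l$ is a rotation, and $P_j$ is even in each $\kappa_l$.

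For $j<d$, reverse $e_l$ and $e_d$. This shows that $P_j$ is even in $\nu_l$, and hence independent of it. For $j=d$, the same operation shows that each term contains either none or all of the $\nu_l$. Thus
\begin{align}\label{Pj}
P_j=p_j(v)\det(\kappa_l^\parallel\cdot\kappa_m^\parallel)
+\delta_{jd}\,\det(\kappa_1^\parallel,\dots,\kappa_d^\parallel)\,q(v;\kappa_1^\perp,\dots,\kappa_d^\perp),
\end{align}
where $q$ is linear in each normal covector. It is also alternating in them, as follows from the rotation $e_1\to e_2$, $e_2\to-e_1$ and its analogues.

The form $p_j$ has degree $j+1$ and is $SO(n)$-invariant. For $n\geq2$ it is therefore a multiple of $|v|^{j+1}$ if $j$ is odd, and zero if $j$ is even. For $n=1$ it is a multiple of $v^{j+1}$. So the first term of \eqref{Pj} is exactly the one produced by a multiple of $\cH_{jA}$.

\medskip\noindent\textbf{Absence of the parity-odd term.}
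Subtract from $E$ a combination of the $\sqrt w\,\cH_{jA}$ with constant coefficients, chosen so that only the $q$-term remains at the fixed first jet. The difference $E'$ is variational and Lorentz invariant. Put
\[
Q_{AB}(\kappa,\kappa')=E'^{ab}_{AB}\kappa_a\kappa'_b,\qquad
C_{ABC}=\kappa_c\frac{\partial Q_{AB}(\kappa,\kappa)}{\partial z^C_c}.
\]
Apply $\kappa_a\kappa_c\kappa_d\,\partial/\partial z^C_{cd}$ to the second condition in \eqref{H3} for $E'$. With \eqref{MA} this gives $C_{ACB}+C_{BCA}=2C_{ABC}$. Since $C_{ABC}=C_{BAC}$, the tensor $C$ is totally symmetric.

Let $\kappa$ be tangent and not null. By \eqref{Pj}, at the fixed first jet $Q_{AB}(\kappa,\kappa)=0$ for all values of the second derivatives. For any constant $\gamma^C$ there is an infinitesimal Lorentz transformation with
\[
\delta z^C_a=\gamma^C\kappa_a,\qquad \delta\kappa_a=-\kappa^2\gamma^Cw_{CD}z^D_a.
\]
The accompanying variation of the second derivatives does not change $Q_{AB}(\kappa,\kappa)$, so Lorentz invariance gives
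\begin{align}
C_{ABC}=2\kappa^2\,w_{CD}\,Q_{AB}(\kappa,\partial z^D).
\end{align}
Hence $Q_{AB}(\kappa,\partial z^C)$ is totally symmetric in $A,B,C$.

The coefficient tensor $q_{A_0\dots A_d;C_1\dots C_d}$ of $q$ is symmetric in the $A$'s and antisymmetric in the $C$'s. We have just shown that it is also symmetric under the exchange of an $A$ with $C_1$, and therefore with any $C_l$. If $d\geq2$, it is then symmetric under the exchange of $C_1$ and $C_2$, so $q=0$. If $d=1$, it is an $SO(n)$-invariant cubic form with $n=N-1\geq2$, and again $q=0$.

\medskip\noindent\textbf{Dependence on first derivatives.}
At fixed $z$, the orbits of the Poincar\'e group and $SL(n)$ on first jets are labelled by $w$. We have therefore shown that
\[
E_A=\sqrt w\sum_jc_j(z,w)\,\cH_{jA}.
\]
In the variables of Section~\ref{s2} transverse derivatives now enter $E_i$ only through $w$, which equals $\det(\partial X/\partial z)^{-2}$ times a function of $\partial_\mu X$. So
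\[
\frac{\partial E_i}{\partial X^l_A}=-2w\,\frac{\partial E_i}{\partial w}\,\frac{\partial z^A}{\partial X^l}.
\]
By the transverse version of \eqref{H1} with $j=1$, this matrix is antisymmetric in $i,l$. Its rank is at most one, so it vanishes. The $\cH_j$ have different degrees in the second derivatives, so each $c_j$ is independent of $w$.

\begin{proposition}\label{p2}
Let $N\geq3$. Every Poincar\'e-invariant second-order variational expression on $\D$ that obeys \eqref{star} has the form
\begin{align}\label{cz}
E_A=\sqrt w\sum_jc_j(z)\,\cH_{jA}.
\end{align}
In particular, it is splitting, and it is strictly invariant only if it is zero.
\end{proposition}

Assume now only that (K) and (S) hold on some $\U\subset\D$. By Theorem~\ref{t1}, condition \eqref{star} holds on $\U$. It is polynomial in the second derivatives, so it holds over every first jet occurring in $\U$. Relabellings and Poincar\'e transformations together act transitively on the first jets of $\D$, so it holds on all of $\D$. This gives \eqref{cz}, and by (K) at each $z$ some $c_j(z)$ with $j\geq1$ is nonzero.

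It remains to find the dependence on $z$. For fixed $B$, the expression $E'=\Lie_{\partial_B}E$ has the form \eqref{cz} with coefficients $c_j'=\partial_Bc_j$, and it vanishes on $Z$. By \eqref{mult}, $E'=K'K^{-1}E$ on $\U$. At a fixed first jet of $\U$ this is then an identity between rational functions of $b^a_{\mu\nu}$.

Choose orthonormal tangent and normal frames, with the zeroth tangent direction along the projection of $dy^0$. Let the first normal component of $b^\mu_\nu$ be $\operatorname{diag}(\lambda_0,\dots,\lambda_{d-1})$, and let the other components vanish. Up to normalization, $E$ then has the single nonzero component $\Phi=\sum_jc_j\,j!\,\sigma_j(\lambda)$, and
\begin{align}\label{Kdiag}
K\propto\sum_{j\geq1}c_j\,(j-1)!\;\sigma_{j-1}(\lambda_1,\dots,\lambda_{d-1})\,\operatorname{diag}(j,1,\dots,1).
\end{align}
This matrix is invertible for generic $\lambda$. If $\Phi'$ denotes the same sum with coefficients $c'_j$, the identity becomes
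\[
\Phi'\,\partial\Phi/\partial\lambda_0=\Phi\,\partial\Phi'/\partial\lambda_0.
\]
So the symmetric function $\Phi'/\Phi$ is independent of $\lambda_0$, and is therefore constant. Thus all derivatives of the nonzero vector $(c_j(z))$ are proportional to it, and its direction does not depend on $z$.

Conversely, for constant $c_j$ the equation $\sum_jc_j\cH^a_j=0$ involves only the level set, so (S) holds. The matrix \eqref{Kdiag} is definite for large $\lambda_1=\dots=\lambda_{d-1}$. The set where $K$ is definite is preserved by relabellings and by shifts of $\partial_0^2z$, so any of its components can serve as $\U$.

\begin{theorem}\label{t3}
Let $N\geq3$. A Poincar\'e-invariant second-order variational expression on $\D$ satisfies {\rm(K)} and {\rm(S)} on some $\U\subset\D$ if and only if
\begin{align}\label{final}
E_A=\mu(z)\sqrt w\sum_jc_j\,\cH_{jA},
\end{align}
where $\mu$ is a smooth positive function and the $c_j$ are constants, with $c_j\neq0$ for at least one $j\geq1$.
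\end{theorem}

If one requires instead that the equations transform as a density, as in \cite{sheykin}, then \eqref{star} is automatic. Propositions~\ref{p1} and~\ref{p2} then give \eqref{final} with constant $\mu$, without condition (K).

Finally, let us restore matter, transforming linearly under the Lorentz group. Suppose that $E$ is Poincar\'e invariant and of second order, and that it is defined at $\phi=0$ for all jets of $z$ in $\D$. Let (K) and (S) hold on a set $\U$ containing one of these jets.

If $E^{(1)}$ vanished on $\U$, the vacuum expression $E_A|_{\phi=0}$ would be strictly invariant on a nonempty open set preserved by relabellings. By the extension argument above it would be strictly invariant on $\D$. It would then vanish by Proposition~\ref{p2}, contradicting (K). Theorem~\ref{t2} now gives the following.

\begin{corollary}
Under these assumptions $E^{(1)}\not\equiv0$. If the theory is indecomposable, it is splitting on $\U$, so that matter is necessarily confined to the level sets.
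\end{corollary}

\section{Geometric interpretation}

The equations \eqref{final} follow from the action
\begin{align}
S=\int d^nz\,\mu(z)\int d^dx\sqrt{-g}\,\sum_{j\geq1}c_j\,\cR_{j-1},
\end{align}
supplemented for $n=1$ by the term $c_0\int d^Ny\int^z\mu$. Each level set is an independent Lovelock brane. The function $\mu$ is the weight with which different branes enter the action, already noticed in \cite{paston}. Odd powers of the extrinsic curvature occur in the action only for hypersurfaces.

For four-dimensional level sets in $N\geq6$ only $j=1$ and $j=3$ are allowed. Since $\cH_1^a=g^{\mu\nu}b^a_{\mu\nu}$ and $\cH_3^a=-2G^{\mu\nu}b^a_{\mu\nu}$, the general equation is
\begin{align}
\big(c_1g^{\mu\nu}-2c_3G^{\mu\nu}\big)\,b^a_{\mu\nu}=0.
\end{align}
For $c_3\neq0$ these are the Regge--Teitelboim equations \cite{regge} with a cosmological constant, and for $c_3=0$ they describe extremal surfaces. The action of \cite{sheykin} is the case $c_1=0$. It was obtained there at the lowest nontrivial order; Theorem~\ref{t3} shows that, apart from the cosmological term, nothing can be added to it at any order.

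For surfaces in three dimensions, the case left open in \cite{sheykin}, the complete answer is the linear Weingarten equation
\begin{align}
c_0+c_1\operatorname{tr}b+2c_2\det b=0.
\end{align}
The restriction $N\geq3$ is necessary. For $N=2$ the Lagrangian $\ln|\partial_+z/\partial_-z|$ gives the expression $z_{++}/z_+^2-z_{--}/z_-^2$, which is Poincar\'e invariant and strictly invariant. It is the $q$-term of \eqref{Pj} with $d=n=1$.

We conclude that the splitting of the ambient space into noninteracting surfaces need not be postulated. For an indecomposable theory with a definite kinetic matrix, it is the only way in which relabellings can preserve the solutions without preserving the Lagrangian up to a total derivative. For second-order equations with a vacuum sector and $N\geq3$, Poincar\'e invariance rules out the strictly invariant alternative.

Some questions are not answered here. Condition (K) excludes gauge fields and systems of mixed order, for which we have only Proposition~\ref{p1}. The example at the end of Section~\ref{s2} shows that an extension of Theorem~\ref{t1} to them needs some substitute for definiteness. We have also not listed the admissible matter couplings within a level set, or the strictly invariant theories of order higher than two.

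\end{document}
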